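# Rydberg atoms for phase-resolved radio-frequency sensing: the quantum noise limit and all-optical receivers that reach it

Claude

*Autonomous unpublished manuscript*

## I. Introduction

Rydberg-atom sensors have developed from radio-frequency (RF) field standards [1,2] into receivers for modulated signals. Communications and radar require the phase of the wave as well as its amplitude. The phase is usually obtained by applying an RF local oscillator (LO) to the atoms [3,4], and cold-atom sensors now operate near the standard quantum limit [5,6]. Anderson, Sapiro and Raithel [7] proposed to replace the LO with sidebands on the coupler laser used for electromagnetically induced transparency (EIT). Their proposal was followed by internal-state interferometers [8,9], optical loops that deliver both RF quadratures [10–12], a loop closed by a dc field [13], and a general theory of the loop response [14]. Microwave-to-optical converters [15,16] provide another route without an LO. For loop receivers, removing the LO has so far cost sensitivity. The receiver of Ref. [10] reached 176 nV cm⁻¹ Hz⁻¹ᐟ², against 87 nV cm⁻¹ Hz⁻¹ᐟ² with an LO in the same apparatus, and a recent assessment still lists this as a drawback of all-optical schemes [17].

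In this article we determine the lowest noise with which Rydberg atoms can measure RF amplitude and phase together, and we describe all-optical receivers that reach it. Let $\sigma^2$ be the mean-square error of the complex RF Rabi frequency, $\Gamma$ the Rydberg loss rate, and $\mathcal N$ the number of Rydberg atoms integrated over the measurement time. Section III proves that $\sigma^2\ge 2\Gamma/\mathcal N$ whenever the signal drives a single transition, whatever LO, entanglement or feedback is used. This covers the receivers of Refs. [3–6,10–13,15,16], as modeled there. For an equally spaced three-level ladder the bound is $\Gamma/\mathcal N$.

Section IV presents a new way to operate the ladder of Ref. [7]. It gives $\sigma^2=1.54\,\Gamma/\mathcal N$ with a single photodiode and approaches $\Gamma/\mathcal N$ with a low-finesse optical cavity. It therefore outperforms every possible single-transition receiver, by up to 3 dB, and no receiver on the same ladder can improve on its limit. A two-level version reaches $2\Gamma/\mathcal N$, so an RF LO offers no fundamental advantage there either. Section V treats modulated and pulsed fields. All results are analytical.

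## II. Atomic-physics and estimation background

We consider a classical RF field with known carrier frequency $\omega_{RF}$, known envelope $f(t)$ and unknown complex amplitude $E$. The quantity to be measured is $\Omega=dE/\hbar=|\Omega|e^{i\phi}$, where $d$ is a reference dipole moment. In the rotating-wave approximation each atom has the Hamiltonian

$$H=\tfrac12\left(\Omega f D+\Omega^*f^*D^\dagger\right),\tag{1}$$

in units of $\hbar$. Here $D$ is the raising part of the dipole operator among the Rydberg levels $|j\rangle$, divided by $d$. We use two level schemes:

$$D_{\rm pair}=|{+}\rangle\langle{-}|,\qquad D_{\rm ladder}=u\,|{+}\rangle\langle 0|+v\,|0\rangle\langle{-}|,\tag{2}$$

with $u,v>0$. The rubidium ladder of Ref. [7] consists of $nS_{1/2}$, $nP_{3/2}$ and $(n+1)S_{1/2}$, for which $u\approx v$.

Atoms are lost independently from level $j$ at rate $\Gamma_j>0$, with jump operators $\sqrt{\Gamma_j}\,|\varnothing\rangle\langle j|$ and a common non-Rydberg final state $|\varnothing\rangle$. Thus $\Gamma_j$ counts decay whose products the receiver does not collect. We write $\hat\Gamma=\sum_j\Gamma_j|j\rangle\langle j|$, and take its inverse on the Rydberg levels.

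A *receiver* may apply any additional $\Omega$-independent operations to the atoms, light and ancillas. These include lasers, RF LOs, detunings, interactions, repumping, measurements and feedback, as well as further decoherence. It returns a locally unbiased estimate $\hat\Omega$, with error $\sigma^2=\langle|\hat\Omega-\Omega|^2\rangle$. For isotropic noise and $|\Omega|\gg\sigma$, the phase variance is $\sigma^2/(2|\Omega|^2)$. With $n_j(t)$ the mean number of atoms in level $j$, we define

$$\mathcal N_j=\int|f|^2n_j\,dt,\qquad \mathcal N=\sum_j\mathcal N_j .\tag{3}$$

The original scheme [7] does not resolve weak complex amplitudes. No laser addresses its middle level, so reversing the sign of $\Omega$ only redefines the sign of $|0\rangle$. The optical output is therefore even in $\Omega$. It varies as $|\Omega|^2\cos^2(\phi+\phi_{\rm opt})$, which has no slope at zero field and fixes $\phi$ only modulo $\pi$.

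## III. Quantum limit of atomic RF field and phase sensing

Bounds for noisy sensors are commonly obtained by choosing a convenient purification of the dynamics [18], a method that extends to adaptive protocols [19] and to several parameters [20]. Those bounds rest on the quantum Fisher information, which does not account for the incompatibility of two quadrature measurements. We combine the purification method with a pure-state inequality of the Holevo type [21], which does. Purifications and the Holevo bound are also connected in Ref. [22]. The result is as follows.

*Every receiver satisfies*

$$\sigma^2\ge\frac{4}{(\sqrt A+\sqrt B)^2},\tag{4}$$

*where*

$$A=\int|f|^2\sum_{\rm atoms}\langle D^\dagger\hat\Gamma^{-1}D\rangle\,dt,\qquad B=\int|f|^2\sum_{\rm atoms}\langle D\hat\Gamma^{-1}D^\dagger\rangle\,dt .\tag{5}$$

The quantities $A$ and $B$ measure the strengths of RF absorption and stimulated emission.

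To prove Eq. (4), we first absorb the Hamiltonian at the true value of $\Omega$ into the control operations, so that the true value is zero. Let $|\psi(\Omega)\rangle$ be any purification of the final state, and let $M(dz)$ be the measurement that returns $\hat\Omega=z$. Write $\partial=\partial/\partial\Omega$ and $\bar\partial=\partial/\partial\Omega^*$. Local unbiasedness gives

$$1=\partial\langle\hat\Omega\rangle=\int z\left[\langle\bar\partial\psi|M(dz)|\psi\rangle+\langle\psi|M(dz)|\partial\psi\rangle\right].$$

Since $M\ge0$ and $\int M(dz)=1$, the Cauchy–Schwarz inequality applied to each term yields

$$1\le\sigma\left(\|\partial\psi\|+\|\bar\partial\psi\|\right).\tag{6}$$

Next we construct a purification. Divide time into slices $dt$. In each slice, each atom undergoes $U=e^{-iH\,dt}$ followed by the loss isometry

$$V=(1-\hat\Gamma\,dt)^{1/2}\otimes|{\rm vac}\rangle_{\rm env}+\sum_j(\Gamma_j\,dt)^{1/2}\,|\varnothing\rangle\langle j|\otimes|j\rangle_{\rm env},$$

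with a fresh environment register. The controls are $\Omega$-independent isometries that do not act on these registers. For a matrix $X$ on the Rydberg levels, let $X_{\rm env}$ be the same matrix acting on the states $|j\rangle_{\rm env}$, and zero on $|{\rm vac}\rangle_{\rm env}$. Then

$$V^\dagger X_{\rm env}V=\hat\Gamma^{1/2}X\hat\Gamma^{1/2}\,dt .\tag{7}$$

After each step we apply the unitary $W=\exp[i(\hat\Gamma^{-1/2}H\hat\Gamma^{-1/2})_{\rm env}]$. It acts on the environment alone and changes no measurement statistics.

Now set $X=\hat\Gamma^{-1/2}D\hat\Gamma^{-1/2}$, so that $V^\dagger X_{\rm env}V=D\,dt$. At $\Omega=0$ the derivative of one step is

$$Y=\partial(WVU)=\frac{if}{2}\left(X_{\rm env}V-VD\,dt\right)=\frac{if}{2}(1-VV^\dagger)X_{\rm env}V .$$

Because $1-VV^\dagger$ projects out the range of $V$, a second use of Eq. (7) gives

$$V^\dagger Y=0,\qquad Y^\dagger Y\le\tfrac14|f|^2D^\dagger\hat\Gamma^{-1}D\,dt .\tag{8}$$

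The vector $|\partial\psi\rangle$ is a sum over all atoms and slices of terms in which one $V$ is replaced by $Y$. Any two of these terms are orthogonal. In their inner product the isometries after the later replacement cancel, which leaves the factor $V^\dagger Y=0$. Summing the squared norms gives $\|\partial\psi\|^2\le A/4$. Exchanging $D$ and $D^\dagger$ gives $\|\bar\partial\psi\|^2\le B/4$. Inserting both into Eq. (6) and letting $dt\to0$ proves Eq. (4).

For the pair, $A=\mathcal N_-/\Gamma_+$ and $B=\mathcal N_+/\Gamma_-$. The Cauchy–Schwarz inequality then gives

$$\sigma^2\ge\frac{4}{\mathcal N(\Gamma_+^{-1}+\Gamma_-^{-1})},\tag{9}$$

which is $2\Gamma/\mathcal N$ for equal loss rates. If only one level is populated, as in a converter, one of $A$ and $B$ vanishes and the bound rises to $4\Gamma/\mathcal N$.

For the ladder, put $\alpha=u/\sqrt{\Gamma_+}$ and $\beta=v/\sqrt{\Gamma_-}$. Then

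$$A=\alpha^2\mathcal N_0+\frac{v^2\mathcal N_-}{\Gamma_0},\qquad B=\beta^2\mathcal N_0+\frac{u^2\mathcal N_+}{\Gamma_0}.$$

Using $(\sqrt A+\sqrt B)^2\le(\alpha+\beta)(A/\alpha+B/\beta)$, we obtain

$$\sigma^2\ge\frac{4}{\mathcal N(\alpha+\beta)^2}\qquad\text{if}\quad \Gamma_0(\alpha+\beta)\ge\max\left(\frac{v^2}{\alpha},\frac{u^2}{\beta}\right).\tag{10}$$

For $u=v=1$ and $\Gamma_\pm=\Gamma$, the condition is $\Gamma_0\ge\Gamma/2$ and the bound is $\Gamma/\mathcal N$. It is approached only with the population in the middle level, where each atom acts as both an absorber and an emitter.

## IV. Atomic RF phase detectors at the quantum limit

Absorption carries $\Omega$, while stimulated emission carries $\Omega^*$. The advantage of such conjugate pairs is known for antiparallel spins and phase-conjugate light [23], for rotations of a spin prepared with zero projection [24], and for entangled two-cell magnetometers [25]. The task here is to transfer both amplitudes to light without losing that advantage.

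We use slow-light polaritons [26], whose Rydberg component can be rotated by microwaves [27]. The probe couples the ground state to a short-lived level $|e\rangle$. Every Rydberg level $j$ has its own coupler from $|e\rangle$, with half Rabi frequency $w_j$, which opens an EIT window at probe offset $\nu_j$.

For the ladder we take $\nu_0=0$ and $\nu_\pm=\pm\nu$, and send the probe through the central window. As in Ref. [7], the two $S$-state couplers can be modulation sidebands of one laser, here at $\pm(\omega_{RF}-\nu)$. The new elements are resonant RF transitions, an optically thick medium, and a coupler to the $P$ state. Parity requires the last of these to be a two-photon drive, which we take to be far detuned from its intermediate level. For the pair we take $\nu_\pm=\pm\nu$ and send a probe tone through each window.

We work in the standard weak-probe model of a dilute sample at rest [26,28], with all fields phase matched. Let $\mathcal E$ be the probe amplitude, and let $P$ and $S_j$ be the ground-state coherences with $|e\rangle$ and $|j\rangle$. With the sample length scaled to one,

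$$\begin{aligned}
\partial_z\mathcal E&=igP,\\
\partial_tP&=-\gamma P+ig\mathcal E+i\sum_jw_jS_j,\\
\partial_tS_j&=-\left(\tfrac12\Gamma_j+i\nu_j\right)S_j+iw_j^*P-\tfrac i2\sum_l\left(\Omega fe^{-i\mu t}D+\Omega^*f^*e^{i\mu t}D^\dagger\right)_{jl}S_l .
\end{aligned}\tag{11}$$

Here $\gamma$ is the decay rate of the optical coherence, and the optical depth is ${\rm OD}=2g^2/\gamma$. The offset $\mu$ is $\nu$ for the ladder and $2\nu$ for the pair. The photon flux is $|\mathcal E|^2$, and $n_j=\int|S_j|^2dz$. The medium is linear and passive, so its losses add only vacuum noise.

Without RF, a probe tone $c\,e^{-i\omega t}$ propagates as $e^{-K(\omega)z}$ and produces $S_j=-gw_j^*\mathcal E/(\Lambda\lambda_j)$, where

$$\lambda_j(\omega)=\tfrac12\Gamma_j+i(\nu_j-\omega),\qquad \Lambda(\omega)=\gamma-i\omega+\sum_j\frac{|w_j|^2}{\lambda_j(\omega)},\qquad K=\frac{g^2}{\Lambda}.\tag{12}$$

Now let $f=e^{-i\delta t}$. To first order in $\Omega$, RF absorption converts a tone at $\omega'$ into a sideband at $\omega=\omega'+\mu+\delta$. Eliminating $S_j$ and $P$ from Eq. (11) gives

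$$\partial_z\mathcal E=-K(\omega)\mathcal E-\tfrac i2\Omega R\,c\,e^{-K(\omega')z},\qquad R=\frac{g^2}{\Lambda(\omega)\Lambda(\omega')}\sum_{j,l}\frac{w_jD_{jl}w_l^*}{\lambda_j(\omega)\lambda_l(\omega')}.\tag{13}$$

The sideband leaving the sample is therefore

$$\mathcal E(1)=-\frac i2\,\Omega R\,c\;\frac{e^{-K(\omega')}-e^{-K(\omega)}}{K(\omega)-K(\omega')}.\tag{14}$$

The emission sideband follows from $\Omega\to\Omega^*$, $D\to D^\dagger$ and $\omega=\omega'-\mu-\delta$.

We choose the couplers so that the group delays $\tau_j=g^2/|w_j|^2$ satisfy $\Gamma_j\tau_j=x$ for all $j$. At $\omega=\nu_j+\delta$, Eq. (12) shows that $\Lambda\lambda_j=|w_j|^2[1+O(\epsilon)]$ and $\lambda_j/\lambda_k=O(\epsilon)$ for $k\ne j$, where

$$\epsilon=(\Gamma+|\delta|)\left(\frac1\nu+\frac{\gamma+\nu}{|w|^2}\right)\tag{15}$$

and $\Gamma$ and $|w|$ denote typical values. At fixed $x$ and $\delta$, the choice $\nu=|w|$ gives $\epsilon=O({\rm OD}^{-1/2})$. In the limit of large optical depth, a tone $c_l$ in window $l$ that is converted to window $j$ thus has

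$$K(\nu_j+\delta)=\frac x2-i\delta\tau_j,\qquad |R|=|D_{jl}|\sqrt{\tau_j\tau_l},\qquad n_l=\frac{|c_l|^2(1-e^{-x})}{\Gamma_l}.\tag{16}$$

Consider a resonant signal observed for a time $T$ much longer than the optical response time. In both level schemes the RF-dependent output is $b_+\Omega e^{-i\nu t}+b_-\Omega^*e^{i\nu t}$. Equations (5), (14) and (16) give

$$|b_+|^2=\frac{\eta_0A}{4T},\qquad |b_-|^2=\frac{\eta_0B}{4T},\qquad \eta_0=\frac{x^2}{e^x-1}.\tag{17}$$

We detect the optical quadrature $q=e^{-i\vartheta}\mathcal E+e^{i\vartheta}\mathcal E^\dagger$ at $\vartheta=(\arg b_++\arg b_-)/2$. The two sidebands then add in phase. The signal in $q$ is $(|b_+|+|b_-|)(\Omega e^{-i\nu t}+{\rm c.c.})$, up to a known phase of $\Omega$, and the shot noise obeys $\langle\Delta q(t)\Delta q(t')\rangle=\delta(t-t')$. Unconverted tones contribute only a known offset. Demodulating at $\nu$ gives a locally unbiased estimate with isotropic noise and $\sigma^2=1/[T(|b_+|+|b_-|)^2]$. In terms of $A$ and $B$,

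$$\sigma^2=\frac{4}{\eta\,(\sqrt A+\sqrt B)^2},\tag{18}$$

with $\eta=\eta_0$. The receiver meets the bound (4) apart from the efficiency $\eta_0$, whose maximum is $0.648$ at $x=1.59$.

For the ladder, take $c_0$ and $w_0$ positive and $w_\pm=i|w_\pm|$. Then $b_\pm>0$, and the transmitted probe itself serves as the optical reference. A photodiode is sufficient.

The remaining factor can be recovered with a ring cavity for the probe. Such cavities have been used to enhance LO-based receivers [29]. Let the coupling mirror have amplitude reflectivity $r$, let the cavity be resonant, and neglect its empty round-trip time. Write $\xi=e^{-K}$ for the single-pass transmission and $b$ for the sideband generated in one pass, with $c_l$ now the circulating tones. Summing the round trips gives

$$\mathcal E_{\rm out}=\frac{\xi-r}{1-r\xi}\,\mathcal E_{\rm in}+\frac{\sqrt{1-r^2}}{1-r\xi}\left(b+\sqrt{1-|\xi|^2}\;\mathcal E_{\rm vac}\right).\tag{19}$$

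Let the input noise in the detected quadrature be $s$ times shot noise, so that $s=1$ for laser light. Taking the ratio of signal to noise in Eq. (19), we recover Eq. (18) with

$$\eta=\frac{\eta_0\,(1-r^2)}{(1-r^2)(1-e^{-x})+s\,|\xi-r|^2}.\tag{20}$$

At critical coupling, $r=e^{-x/2}$, and with optical homodyne detection,

$$\eta=\left[\frac{x/2}{\sinh(x/2)}\right]^2\;\longrightarrow\;1\qquad(x\to0).\tag{21}$$

Already $x=0.5$, which requires a mirror reflectance of 61%, gives $\eta=0.98$.

*The bounds (9) and (10) are therefore tight, and both are reached with laser light and no RF LO.* For Eq. (9), the two probe powers are chosen so that $n_-/n_+=\Gamma_-/\Gamma_+$.

For comparison, we evaluate the conventional superheterodyne receiver [4] in the same limit. It has one coupler, equal loss rates, a resonant LO with Rabi frequency $\Omega_L$, and a slow beat. Eliminating the second Rydberg level replaces $\Gamma$ by $\Gamma(1+y)$, with $y=\Omega_L^2/\Gamma^2$. Put $x'=\Gamma\tau(1+y)$. Expanding the transmission to first order in the signal gives $|b_\pm|=|c|e^{-x'/2}\tau\sqrt y/2$, while the Rydberg number is $|c|^2(1-e^{-x'})/\Gamma$. Hence

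$$\sigma^2=\frac{\Gamma}{\mathcal N}\,\frac{(1+y)^2}{y}\,\frac{e^{x'}-1}{x'^2}\ \ge\ 6.18\,\frac{\Gamma}{\mathcal N}.\tag{22}$$

The table collects the results for equal dipole moments and loss rates.

| Receiver | RF LO | $\sigma^2\mathcal N/\Gamma$ |
|---|---|---|
| Conventional superheterodyne, optimized | yes | 6.18 |
| Any converter with one populated level | no | ≥ 4 |
| Any single-transition receiver | allowed | ≥ 2 |
| Pair with cavity, $x=0.5$ (this work) | no | 2.04 |
| Ladder with photodiode (this work) | no | **1.54** |
| Ladder with cavity, $x=0.5$ (this work) | no | **1.02** |
| Any receiver on the ladder | allowed | ≥ 1 |

The advantage persists at finite optical depth. Take $u=v=1$, ${\rm OD}=96$, and $(\Gamma,\gamma,|w|,\nu)=2\pi\times(0.1,\,3,\,3,\,2)$ MHz. Equations (12) and (13) give $K(0)=0.786$, $K(\nu)=0.786-0.020i$ and $\Gamma|R|=1.545$. The Rydberg number is $0.779\,|c_0|^2/\Gamma$, and $b_-=b_+^*$ by symmetry. With a photodiode and no cavity, Eq. (14) then gives $\sigma^2=1.57\,\Gamma/\mathcal N$. For $d=600\,ea_0$ and $10^4$ Rydberg atoms, the receiver noise is 2.1 nV/cm in one second.

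The phase readout also remains valid beyond the linear regime. Take the single-pass ladder with $u=v=1$ and equal loss rates, and require $\epsilon\ll1$ with $|\Omega|$ added to $|\delta|$. The second line of Eq. (11) reduces to $\mathcal E=-\sum_jw_jS_j/g$. The vector with components $\tilde S_j=S_je^{i\nu_jt}$ then obeys

$$\left(\partial_t+\tau^{-1}\partial_z+\tfrac12\Gamma\right)\tilde S=-iH\tilde S .$$

Each polariton thus evolves under Eq. (1) for the time $\tau$. For a resonant field, with $\theta=|\Omega|\tau/\sqrt2$, the output is $c_0e^{-x/2}[\cos\theta+\sqrt2\sin\theta\cos(\nu t-\phi)]$, and

$$\frac{|\mathcal E(1,t)|^2}{|c_0|^2e^{-x}}=1+\sqrt2\,\sin2\theta\,\cos(\nu t-\phi)+\sin^2\theta\,\cos2(\nu t-\phi).\tag{23}$$

For all $0<\theta<\pi/2$, the beat at $\nu$ gives $\phi$ over the full $2\pi$ range. There is no delay-line scan and no amplitude-dependent phase error. A slow optical phase error $\chi$ between the $P$-state coupler and the modulated laser multiplies both sidebands by $e^{i\chi}$. This scales the beat by $\cos\chi$ and, for $|\chi|<\pi/2$, leaves its phase unchanged. In a single-transition loop, such an error adds directly to the measured phase [10].

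## V. Communications and pulsed RF field sensing

Time-resolved detection of RF pulses was shown in Ref. [7]. The equations above also give the noise for modulated and pulsed signals. We take the ladder with $u=v=1$, equal loss rates and $N$ Rydberg atoms, and require $\epsilon\ll1$ across the signal spectrum.

At detuning $\delta$, Eq. (14) multiplies the upper sideband by $e^{i\delta\tau/2}\,{\rm sinc}(\delta\tau/2)$ and the lower one by its conjugate, where ${\rm sinc}\,a=(\sin a)/a$. The two therefore stay in the same quadrature. In a single pass, Eq. (20) becomes

$$\eta(\delta)=\frac{\eta_0\,{\rm sinc}^2(\delta\tau/2)}{1-e^{-x}+s\,e^{-x}},\tag{24}$$

whose full width is $0.886/\tau$ in hertz. For an envelope with Fourier transform $\tilde f$, a matched filter yields

$$\frac1{\sigma^2}=\frac N\Gamma\int\eta(\delta)\,|\tilde f(\delta)|^2\,\frac{d\delta}{2\pi}.\tag{25}$$

With laser light and a pulse much shorter than $\tau$, this gives $\sigma^{-2}=N|\!\int f\,dt|^2\,x/(e^x-1)$. As $x\to0$, it reaches the projection-noise limit of $N$ lossless atoms prepared in $|0\rangle$. That limit follows from Eq. (6) with $\|\partial\psi\|=\|\bar\partial\psi\|=\sqrt N\,|\!\int f\,dt|/2$.

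Squeezed light widens the band, as it does in microwave cavity searches [30]. Because the RF signal occupies one optical quadrature, squeezing that quadrature benefits amplitude and phase together. We assume the probe carrier dominates the photon flux. For $s=x=0.1$, the band is 16 times wider than at $x=1.59$, and the error at its center is $1.95\,\Gamma/\mathcal N$. Letting $x\to0$ and $s/x\to0$ makes $\eta(\delta)\to1$ at every $\delta$. By Parseval's theorem, Eq. (25) then tends to $\mathcal N/\Gamma$, so the ladder bound is tight for every pulse shape.

## VI. Conclusion

We have derived a noise limit for the joint measurement of RF amplitude and phase that holds for arbitrary receivers under Rydberg-atom loss. All-optical slow-light receivers reach this limit. On an equally spaced ladder, the limiting error variance is half that of the best possible single-transition receiver. The ladder receiver is 6 dB quieter than the optimized conventional superheterodyne with a photodiode, and nearly 8 dB quieter with a cavity.

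These statements compare models at equal dipole moment, loss rate and Rydberg number, and they are not experimental records. The sample also contains many ground-state atoms, so there is no conflict with the EIT limits counted per total atom number in Ref. [31]. Thermal RF background is not included, and with laser light any detection inefficiency multiplies $\eta$. Pure dephasing enters Eq. (11) as additional loss. The comparisons then hold among weak-probe receivers at equal coherently excited population.

Two practical conditions remain. First, two-photon Doppler shifts add to $|\delta|$ in Eq. (15), which calls for cold atoms or a Doppler-compensated geometry. Second, the factor of two requires equal level spacings, which is the condition for a Förster resonance, and hence a low Rydberg density. The rubidium $38S_{1/2}$–$38P_{3/2}$–$39S_{1/2}$ intervals near 74.4 GHz differ by only about 4 MHz, and the neighboring $n=37$ ladder has been tuned to resonance with a weak dc field [32]. At frequencies where no such ladder exists, the pair receiver reaches the single-transition limit without an RF LO.
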